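\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\DD}{\texttt{DD}}
\newcommand{\SSS}{\texttt{SSS}}
\newcommand{\COMP}{\texttt{COMP}}
\newcommand{\suc}{\mathrm{success}}

\begin{document}

\title{The definite defectives algorithm: a proof by swapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the recovery of $K=N^{1-\beta}$ defective items among $N$ from noiseless non-adaptive Bernoulli tests. Aldridge, Baldassini and Johnson proved that their \DD\ algorithm achieves every rate below $\frac{1}{e\ln 2}\min\{1,\frac{\beta}{1-\beta}\}$. We derive this theorem from the union bound and one swap of entries in the testing matrix. The argument has no conditioning, no tail inequality and no cut-off parameter, and it gives a closed-form error bound for every problem size. We also include a short proof of their converse, which matches this rate when $K\geq\sqrt N$.
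\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General introduction}

In group testing, which goes back to Dorfman \cite{dorfman}, a few defective items are hidden in a large population. A test examines a pool of items and reports only whether the pool contains a defective. In the non-adaptive problem all pools are fixed beforehand, and the simplest way to choose them is to put each item in each pool independently with probability $p$.

The definite defectives (\DD) algorithm of Aldridge, Baldassini and Johnson \cite{ABJ} first discards every item seen in a negative test. It then reports each item that is left alone in some positive test. The main theorem of \cite{ABJ} says that, with $K$ defectives among $N$ items and $p=1/K$, this works with high probability once the number of tests slightly exceeds
\[
  eK\max\{\ln K,\ \ln(N/K)\}.
\]
The obstacle to proving this is that some non-defectives survive the first step. These \emph{intruders} can spoil a test that would otherwise have revealed a defective, and the set of intruders depends on the entire testing matrix.

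Our observation is that it is enough to keep the intruders away from \emph{one} defective, say item $1$. Suppose that none of the tests in which item $1$ is the only defective is spoiled, and that \DD\ misses the defective $i$. Swap items $1$ and $i$ in every test that contains an intruder. The new matrix is exactly as likely as the old one, and in it $i$ is never the only defective in a test. This last event does not involve the intruders, and its probability can be written down at once.

\subsection{Paper outline}

Section \ref{sec:defs} fixes notation, Section \ref{sec:algs} recalls the two algorithms we need, and Section \ref{sec:rates} states the rate bounds. Appendix \ref{ap:error} bounds the error probabilities, and Appendix \ref{ap:rates} turns those bounds into rates.

The whole proof of the main theorem is in Appendices \ref{ap:dderror} and \ref{ap:ddrate}, which together take about a page. No result from the group testing literature is assumed.

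\subsection{Previous work}

The first step of \DD\ is the \COMP\ algorithm. Chan, Che, Jaggi and Saligrama \cite{chan} analysed it by computing the probability that a given non-defective lies in no negative test, and we reuse that computation. The \DD\ and \SSS\ algorithms, the criteria in Section \ref{sec:algs} and the two rate bounds are all due to \cite{ABJ}; see also the survey \cite[Section 2.4]{survey}. The proof in \cite{ABJ} obtains the success probability of \DD\ as a triple sum, using multinomial conditioning, thinning and inclusion--exclusion. It then estimates the sum with a Chernoff bound for the number of negative tests.

Later authors have analysed \DD\ for other designs \cite{JAS}, for noisy tests \cite{SJ,GJLR} and for approximate recovery \cite{BM}. The most direct route we know is the one taken by Paligadu, Johnson and Aldridge \cite[Section 6]{PJA}, in a model that contains ours as its one-level case. It splits according to whether the number $G$ of intruders exceeds a cut-off. However far it is streamlined, this route needs:
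\begin{enumerate}
\item a tail bound for $G$;
\item the conditional probability that a defective is missed, given the information that determines $G$;
\item an average over that conditioning, which takes some care because $G$ and the tests available to a defective are dependent;
\item a choice of cut-off that balances the two resulting terms.
\end{enumerate}
Our proof has none of these steps, and never counts the intruders. Probability-preserving switches are a standard device in random combinatorics (see, for example, \cite{MW}), but we have not seen one used to analyse \DD.

For the converse we keep the obstruction found in \cite{ABJ} and replace inclusion--exclusion by the usual second moment calculation for the coupon collector. We include it for completeness and claim no novelty for it. Aldridge \cite{aldridge} extended the converse to all detection algorithms, and \cite{PJA} contains versions in which the error probability tends to $1$.

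\section{Definitions and notations}\label{sec:defs}

The items are $1,\dots,N$, and the defective set $\K$ has size $K$. Our bounds hold for each fixed $\K$, and hence also for a uniformly random one, so we label the items to make $\K=\{1,\dots,K\}$.

\begin{definition}
A design with $T$ tests is a zero--one matrix $\X=(x_{it})$, in which $x_{it}=1$ when test $t$ contains item $i$. In the \emph{Bernoulli$(p)$ design} the entries are independent, and each equals $1$ with probability $p$. A test is \emph{positive} if it contains a defective and \emph{negative} otherwise.
\end{definition}

A detection algorithm sees $\X$ and the outcomes, and succeeds if it returns $\K$. We write $\epsilon=1-\pr(\suc)$ for its error probability.

\begin{definition}
A \emph{solo test} for a defective $i$ is a test that contains $i$ and no other defective. An \emph{intruder} is a non-defective that lies in no negative test. A test is \emph{dirty} if it contains an intruder, and \emph{clean} otherwise.
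\end{definition}

In a Bernoulli$(p)$ design, a given test is negative with probability $q_0$ and is a solo test for a given defective with probability $q_1$, where
\[
  q_0=(1-p)^K,\qquad q_1=p(1-p)^{K-1}.
\]

\begin{definition}
For $0<\beta\leq1$, \emph{sparsity regime $\beta$} is the limit $N\to\infty$ with $K\to\infty$ and $K=N^{1-\beta+o(1)}$. The \emph{rate} of $T$ tests is $\log_2\binom NK/T$. For an algorithm \texttt{A} and a given choice of design, $R^*_{\mathtt A}(\beta)$ is the supremum of those $R$ for which one can choose $T=T(N)$ so that the rate is eventually at least $R$ and $\epsilon\to0$.
\end{definition}

For $\beta<1$ this includes the scaling $K=N^{1-\beta}$ of \cite{ABJ}, with any rounding. Bounded $K$ is treated in Remark \ref{rem:fixed}. The elementary bounds $(N/K)^K\leq\binom NK\leq(eN/K)^K$ show that in regime $\beta$
\begin{equation}\label{eq:binom}
  \log_2\binom NK=(1+o(1))\,\frac{\beta K\ln N}{\ln2}.
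\end{equation}

\section{Algorithms}\label{sec:algs}

\subsection{Definite defectives -- \DD\ algorithm}

Call an item a \emph{possible defective} if it lies in no negative test. The \DD\ algorithm returns those items that are the only possible defective in some positive test.

The possible defectives are the defectives together with the intruders, and every positive test contains a defective. So a positive test has exactly one possible defective precisely when it is a clean solo test. It follows that
\begin{equation}\label{eq:criterion}
  \text{\DD\ succeeds if and only if every defective has a clean solo test.}
\end{equation}

\subsection{Smallest satisfying set -- \SSS\ algorithm}

A set of items is \emph{satisfying} if it meets every positive test and no negative test. The \SSS\ algorithm returns a satisfying set of least size, with ties broken in any way.

If a defective $i$ has no solo test, then $\K\setminus\{i\}$ is satisfying and smaller than $\K$. Together with \eqref{eq:criterion}, this shows that
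\begin{equation}\label{eq:obstruction}
  \text{both \SSS\ and \DD\ fail if some defective has no solo test.}
\end{equation}

\section{Bounds on rates}\label{sec:rates}

The first statement is the main theorem of \cite{ABJ} (Theorem 4.3 of the arXiv version, Theorem 12 of the journal version), with an explicit decay of the error probability.

\begin{theorem}\label{thm:dd}
Fix $0<\beta\leq1$ and $\delta>0$, and put $k(\beta)=\max\{\beta,1-\beta\}$. In regime $\beta$, the \DD\ algorithm with a Bernoulli$(1/K)$ design and
\[
  T=\big\lceil (k(\beta)+\delta)\,eK\ln N\big\rceil
\]
tests has error probability $\epsilon\leq N^{-\delta+o(1)}$. Consequently
\[
  R^*_{\mathtt{DD}}(\beta)\geq\frac{1}{e\ln2}\min\left\{1,\frac{\beta}{1-\beta}\right\},
\]
where the minimum is read as $1$ when $\beta=1$.
\end{theorem}

The second statement is the accompanying converse (Theorem 4.4 of the arXiv version).

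\begin{theorem}\label{thm:sss}
Fix $0<\beta<1$. With any Bernoulli design, where $p$ may depend on $N$,
\[
  R^*_{\mathtt{SSS}}(\beta)\leq\frac{1}{e\ln2}\,\frac{\beta}{1-\beta},
\]
and the success probability tends to $0$ if the rate stays above any larger constant. The same holds for \DD.
\end{theorem}

The two rate bounds coincide for $\beta\leq1/2$. In that range they determine the rate of \DD, and \SSS\ cannot improve on it. For $\beta<1/2$ our error bounds also locate the transition to within $O(K)$ tests.

\begin{corollary}\label{cor:window}
Fix $0<\beta<1/2$ and a real number $c$, and take $T=\lceil eK(\ln K+c)\rceil$ in regime $\beta$. Then \DD\ with $p=1/K$ has $\epsilon\leq e^{-c}+o(1)$. For every $p$, both \DD\ and \SSS\ have $\pr(\suc)\leq e^{c}+o(1)$.
\end{corollary}

\section{Conclusions and further work}

The rate of \DD\ comes from two expected values. One counts the defectives that have no solo test, and accounts for $eK\ln K$ tests. The other counts the appearances of intruders in the solo tests of a single defective, and accounts for $eK\ln(N/K)$ tests. The swap shows that the error probability is at most their sum.

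Two questions remain.
\begin{enumerate}
\item The swap preserves the size of each test, but not the number of tests containing each item. Is there a substitute for the near-constant column weight designs of \cite{JAS}?
\item Can a similar swap shorten the analysis of the noisy versions of \DD\ in \cite{SJ}?
\end{enumerate}

\appendix

\section{Proofs: bounds on error probability}\label{ap:error}

\subsection{\DD: the swap}\label{ap:dderror}

\begin{theorem}\label{thm:finite}
Let $1\leq K<N$, $T\geq1$ and $0<p<1$. With a Bernoulli$(p)$ design, the error probability of \DD\ satisfies
\begin{equation}\label{eq:finite}
  \epsilon\ \leq\ K(1-q_1)^T+(N-K)\,T\,pq_1\,(1-pq_0)^{T-1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $B$ be the event that item $1$ has a dirty solo test. For $i\in\K$, let $F_i$ be the event that $i$ has no clean solo test. By \eqref{eq:criterion} and the union bound,
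\begin{equation}\label{eq:split}
  \epsilon\leq\sum_{i\in\K}\pr(F_i\setminus B)+\pr(B).
\end{equation}

Fix $i\in\K$. Let $\sigma(\X)$ be the matrix obtained from $\X$ by exchanging the entries $x_{1t}$ and $x_{it}$ in every dirty test $t$. (If $i=1$, nothing changes.) Both items are defective, so no test outcome changes, and no entry of a non-defective changes either. Hence $\X$ and $\sigma(\X)$ have the same intruders and the same dirty tests, and so $\sigma(\sigma(\X))=\X$. Thus $\sigma$ is a bijection. It also preserves the number of ones in the matrix, so $\sigma(\X)$ has the same distribution as $\X$.

The solo tests for $i$ in $\sigma(\X)$ are the clean solo tests for $i$ in $\X$, together with the dirty solo tests for item $1$ in $\X$. The event $F_i\setminus B$ says exactly that there are no tests of either kind. Therefore
\begin{equation}\label{eq:swap}
  \pr(F_i\setminus B)=\pr\big(i\text{ has no solo test in }\sigma(\X)\big)=(1-q_1)^T.
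\end{equation}

Finally, if $B$ occurs, then there are a test $t$ and a non-defective $j$ such that
\begin{enumerate}
\item[(a)] $t$ is a solo test for item $1$;
\item[(b)] $t$ contains $j$;
\item[(c)] none of the other $T-1$ tests is a negative test containing $j$.
\end{enumerate}
For given $t$ and $j$, these conditions concern disjoint sets of entries of $\X$. Their probabilities are $q_1$, $p$ and $(1-pq_0)^{T-1}$. Summing over $t$ and $j$ gives
\[
  \pr(B)\leq(N-K)\,T\,pq_1\,(1-pq_0)^{T-1}.
\]
Substituting this and \eqref{eq:swap} into \eqref{eq:split} proves the theorem.
\end{proof}

\subsection{\SSS: upper bound}

\begin{theorem}\label{thm:finiteconv}
For $K\geq2$ and every Bernoulli design, both \SSS\ and \DD\ satisfy
\begin{equation}\label{eq:finiteconv}
  \pr(\suc)\leq\frac1K\exp\left(\frac{T}{e(K-1)-1}\right).
\end{equation}
\end{theorem}

\begin{proof}
Let $Z$ be the number of defectives with no solo test, so that $\E Z=K(1-q_1)^T$. A test cannot be solo for two different defectives. The probability that two given defectives both lack a solo test is therefore $(1-2q_1)^T\leq(1-q_1)^{2T}$. So the indicators that sum to $Z$ have non-positive covariances, and $\operatorname{Var}Z\leq\E Z$. By \eqref{eq:obstruction} and Chebyshev's inequality,
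\[
  \pr(\suc)\leq\pr(Z=0)\leq\frac{\operatorname{Var}Z}{(\E Z)^2}\leq\frac1K\,(1-q_1)^{-T}.
\]
As a function of $p$, the quantity $q_1$ is largest at $p=1/K$, so
\[
  q_1\leq\frac{(1-1/K)^K}{K-1}\leq\frac1{e(K-1)}.
\]
Hence $(1-q_1)^{-1}\leq1+1/(e(K-1)-1)$, and the inequality $1+x\leq e^x$ gives \eqref{eq:finiteconv}.
\end{proof}

\section{Proofs: bounds on achievable rates}\label{ap:rates}

\subsection{\DD}\label{ap:ddrate}

\begin{proof}[Proof of Theorem \ref{thm:dd}]
Put $p=1/K$ in \eqref{eq:finite}. Since $pq_0\leq q_1\leq p$, we obtain
\[
  \epsilon\leq\left(K+\frac{NT}{K^2}\right)\exp\left(-\frac{(T-1)\,q_0}{K}\right).
\]
Here $K=N^{1-\beta+o(1)}$ and $NT/K^2=N^{\beta+o(1)}$, so the first factor is $N^{k(\beta)+o(1)}$. Since $q_0=(1-1/K)^K\to1/e$, the second factor is $N^{-k(\beta)-\delta+o(1)}$. Thus $\epsilon\leq N^{-\delta+o(1)}$.

By \eqref{eq:binom}, the rate tends to $\beta/\big((k(\beta)+\delta)\,e\ln2\big)$. The rate bound follows because $\delta>0$ is arbitrary and $\beta/k(\beta)=\min\{1,\beta/(1-\beta)\}$.
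\end{proof}

\begin{remark}\label{rem:fixed}
At $\beta=1$ we have taken $K\to\infty$ with $K=N^{o(1)}$; the proof in \cite{ABJ} also requires $K$ to be large. Some such reading is necessary, since $K=1$ would give $p=1$ and put every item in every test.

For fixed $K$, the rate $1/(e\ln2)$ is still approached if we take $p=1-e^{-1/K}$, so that $q_0=1/e$. Indeed, let $T=\lceil(1+\delta)eK\ln N\rceil$. By the law of large numbers, with probability tending to $1$ there are at least $(1+\delta/2)K\ln N$ negative tests. Given any such outcomes, an intruder exists with probability at most $N(1-p)^{(1+\delta/2)K\ln N}=N^{-\delta/2}$. Also $K(1-q_1)^T\to0$, so with probability tending to $1$ every defective has a solo test. By \eqref{eq:criterion}, $\epsilon\to0$, and the rate tends to $1/((1+\delta)e\ln2)$.
\end{remark}

\subsection{\SSS}

\begin{proof}[Proof of Theorem \ref{thm:sss}]
Suppose that the rate is eventually at least $\beta/\big(\gamma(1-\beta)\,e\ln2\big)$ for some constant $0<\gamma<1$. By \eqref{eq:binom}, and since $\ln K\sim(1-\beta)\ln N$, we have $T\leq(\gamma+o(1))\,eK\ln K$. Then \eqref{eq:finiteconv} gives $\pr(\suc)\leq K^{\gamma-1+o(1)}\to0$.
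\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:window}]
For $p=1/K$ we have $q_1\geq1/(eK)$, so the first term of \eqref{eq:finite} is at most $Ke^{-T/(eK)}\leq e^{-c}$. As in the proof of Theorem \ref{thm:dd}, the second term is at most
\[
  N^{\beta+o(1)}K^{-1+o(1)}=N^{2\beta-1+o(1)}\to0.
\]
For the other claim, substitute $T/(e(K-1)-1)=\ln K+c+o(1)$ into \eqref{eq:finiteconv}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aldridge}
M.~Aldridge. The capacity of Bernoulli nonadaptive group testing. \emph{IEEE Trans. Inform. Theory} 63(11):7142--7148, 2017. arXiv:1511.05201.

\bibitem{ABJ}
M.~Aldridge, L.~Baldassini and O.~Johnson. Group testing algorithms: bounds and simulations. \emph{IEEE Trans. Inform. Theory} 60(6):3671--3687, 2014. arXiv:1306.6438.

\bibitem{survey}
M.~Aldridge, O.~Johnson and J.~Scarlett. Group testing: an information theory perspective. \emph{Found. Trends Commun. Inf. Theory} 15(3--4):196--392, 2019. arXiv:1902.06002.

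\bibitem{BM}
S.~Bharadwaja H. and C.~R. Murthy. A probably approximately correct analysis of group testing algorithms. arXiv:2412.00466, 2024.

\bibitem{chan}
C.~L. Chan, P.~H. Che, S.~Jaggi and V.~Saligrama. Non-adaptive probabilistic group testing with noisy measurements: near-optimal bounds with efficient algorithms. In \emph{Proc. 49th Allerton Conference on Communication, Control, and Computing}, 2011.

\bibitem{dorfman}
R.~Dorfman. The detection of defective members of large populations. \emph{Ann. Math. Statist.} 14(4):436--440, 1943.

\bibitem{GJLR}
O.~Gebhard, O.~Johnson, P.~Loick and M.~Rolvien. Improved bounds for noisy group testing with constant tests per item. arXiv:2007.01376, 2020.

\bibitem{JAS}
O.~Johnson, M.~Aldridge and J.~Scarlett. Performance of group testing algorithms with near-constant tests-per-item. arXiv:1612.07122, 2016.

\bibitem{MW}
B.~D. McKay and N.~C. Wormald. Uniform generation of random regular graphs of moderate degree. \emph{J. Algorithms} 11(1):52--67, 1990.

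\bibitem{PJA}
V.~Paligadu, O.~Johnson and M.~Aldridge. Small error algorithms for tropical group testing. arXiv:2309.07264, 2023.

\bibitem{SJ}
J.~Scarlett and O.~Johnson. Noisy non-adaptive group testing: a (near-)definite defectives approach. arXiv:1808.09143, 2018.

\end{thebibliography}

\end{document}
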